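\documentclass[11pt,onecolumn,aps,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Analytic Bounds on Modulus-dominated SUSY-breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dilaton- and modulus-dominated supersymmetry breaking predicts the Higgs $B$-parameter, and hence $\tan\beta$. Maxin, Mayes and Nanopoulos found numerically that this prediction fails for $\mu>0$, $m_{1/2}\le1$~TeV and MSSM running from the GUT scale. They left open whether vector-like matter or a different input scale can save it. We prove a one-loop upper bound on $B$ that holds for any input scale, any scalar masses and any spectrum of gauge-coupled vector-like matter, with all third-generation Yukawa couplings included. For $\mu>0$ it rules out both remedies except at very large $\tan\beta$. For dilaton-type soft terms without intermediate thresholds, and for either sign of $\mu$, we prove that $\tan\beta<2.6$ if the input scale is between $10^{11}$~GeV and $M_{GUT}$ and the stop mass is between 3 and 100~TeV. The Higgs mass then excludes this range. At lower input scales we show that a branch with larger $\tan\beta$ and a light Higgsino exists.
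\end{abstract}

\maketitle

\section{Introduction}

A Higgs mass of 125~GeV suggests that superpartners, if they exist, weigh several TeV or more. Models of supersymmetry breaking can be tested even at such masses, provided that they have few parameters. Breaking by the dilaton or the K\"ahler moduli is the extreme case~\cite{KL,BLM,BIM}. The scalar mass $m_0$, the trilinear coupling $A_0$ and the bilinear coupling $B_0$ are then fixed multiples of the gaugino mass $m_{1/2}$ at a scale $M_{High}$. Radiative electroweak symmetry breaking (REWSB) determines both $\mu$ and $\tan\beta$, if it has a solution at all.

Maxin, Mayes and Nanopoulos~\cite{MMN} imposed this $B$ constraint on heterotic, Type IIB and M-theory soft terms. They scanned $m_{1/2}\le1$~TeV and $2\le\tan\beta\le60$, with $\mu>0$ and $M_{High}=M_{GUT}=2\times10^{16}$~GeV, and found no viable point. As possible remedies they proposed intermediate-mass vector-like matter and a different $M_{High}$. Their choice $\mu>0$ rested on the muon $g-2$ anomaly, which is absent in the current Standard Model prediction~\cite{WP}. The other sign therefore needs attention as well.

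Other studies of the $B$ constraint include Refs.~\cite{LNZ,Bup,ACI}. For light superpartners, the heterotic model with $B_0=+2m_0$ gives $\tan\beta\simeq1.4$--$1.6$~\cite{LNZ}. After the Higgs discovery, Louis, Schmidt-Hoberg and Zarate~\cite{LSZ} set the model with fixed $B_0$ aside because of its light Higgs boson. They left $B_0$ free and used the relic density to exclude heavy spectra. Intermediate string scales were considered in~\cite{Abel}, and the Higgs mass for very heavy modulus-dominated spectra in~\cite{IV}. On the analytic side, the one-loop renormalization group equations (RGEs) have an exact solution for dilaton-type boundary conditions, known from mirage mediation~\cite{CJO,KN}. The effect of a messenger threshold was computed in~\cite{Defl}. We know of no earlier bound on $B$ that is uniform in the extra matter and its masses.

In the present work we turn that exact solution into an inequality, which remains true with arbitrary thresholds and with other values of $A_0$. For $\mu>0$ and stop masses above 3~TeV, it shows that no gauge-coupled vector-like matter helps if $M_{High}\le10^{12}$~GeV. Up to $M_{High}=10^{18}$~GeV, none helps unless $\tan\beta>34$. We then treat both signs of $\mu$ for dilaton-type soft terms, and exclude stop masses from 3 to 100~TeV for every $M_{High}$ between $10^{11}$~GeV and $M_{GUT}$. No dark matter, flavor or $g-2$ constraint is used. Finally, we show that a sufficiently low $M_{High}$ does evade our bound on $\tan\beta$.

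We use one-loop RGEs throughout, and minimize the tree-level potential at the geometric mean $Q$ of the stop masses. No numerical scan is involved.

\section{Modulus-dominated Soft Terms and Their Running}

We write the soft terms at $M_{High}$ as
\begin{equation}
m_0=c\,m_{1/2},\qquad A_0=-\delta\,m_{1/2},\qquad B_0=-b\,m_{1/2}.
\end{equation}
The heterotic and Type IIB models scanned in~\cite{MMN} have $c^2=1/3$ and $\delta=1$, which we call \emph{dilaton-type}. They have $b=2/\sqrt3$ and $b=4/3$, respectively. The M-theory model has
\begin{equation}
\delta=1-\frac{2x^2}{3+x},\qquad
b=\frac{(1+x)\,[\,3+3\sqrt3-(\sqrt3-1)x\,]}{\sqrt3\,(3+x)},
\end{equation}
and is of dilaton type at $x=0$. On $0\le x\le1$ we have $d\ln b/dx>\frac14-\frac1{10}$. Hence $\delta\le1$ and $b\ge1+1/\sqrt3$ for the whole family.

From now on masses are in units of $m_{1/2}$. At renormalization scale $q$ let $t=\ln(M_{High}/q)/8\pi^2$, and let $T$ be the value of $t$ at $q=Q$. For $f=t,b,\tau$ put $Y_f=y_f^2$ and $a_f=-A_f$. We use the constants
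\begin{equation}
K=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\qquad h=(3,3,1),\qquad k=(\tfrac{33}5,1,-3),
\end{equation}
\begin{equation}
C_t=(\tfrac{13}{15},3,\tfrac{16}3),\quad C_b=(\tfrac7{15},3,\tfrac{16}3),\quad
C_\tau=(\tfrac95,3,0),\quad C_H=(\tfrac35,3,0),
\end{equation}
and the sums $G_i=\sum_aC_{ia}g_a^2$ and $S_i=\sum_aC_{ia}g_a^2M_a$ over the three gauge groups. In the sign conventions of~\cite{Martin}, the RGEs give
\begin{align}
\frac{d}{dt}g_a^{-2}&=k_a+n_a(t),& M_a&=g_a^2(t)/g_a^2(0),\label{gauge}\\
\dot Y_f&=Y_f\Big(G_f-\sum_jK_{fj}Y_j\Big),& \dot a_f&=S_f-\sum_jK_{fj}Y_ja_j,\label{Ya}\\
\dot B&=\sum_fh_fY_fa_f-S_H.\label{Bdot}
\end{align}
Here $n_a(t)$ is the contribution of the vector-like fields that are still active. We assume that they decouple supersymmetrically at masses of at least $Q$, that their Yukawa couplings are negligible, and that all couplings stay finite up to $M_{High}$. The only property we use is that $n_a(t)$ is non-negative and non-increasing. The fields need not fill GUT multiplets, and the gauge couplings need not unify.

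Let $\bar g_a(t)$ be the couplings obtained by running upward from $Q$ with the MSSM alone, and define
\begin{equation}
r=\min_{a=1,2}\ \bar g_a^2(0)/g_a^2(0),\qquad 0<r\le1 .
\end{equation}
For example, $r\ge1/2$ means that the extra matter at most doubles $\alpha_1$ and $\alpha_2$ at $M_{High}$. Our basic result is that, \emph{for any such matter, any $M_{High}$ and any scalar masses,}
\begin{equation}
\boxed{\;B(Q)\le-b+T\Big[\max(1,\delta)\,\big(3y_t^2+3y_b^2+y_\tau^2\big)-r\big(3g_2^2+\tfrac35g_1^2\big)\Big]\;}
\label{main}
\end{equation}
\emph{where all couplings on the right are evaluated at $Q$.}

To prove this, we first construct a comparison solution. Define $\hat M_a$ and $\hat a_f$ by
\begin{equation}
\frac{d}{dt}(tg_a^2)=g_a^2\hat M_a,\qquad \frac{d}{dt}(tY_f)=Y_f\hat a_f .
\label{hat}
\end{equation}
By Eq.~(\ref{Ya}),
\begin{equation}
\hat a_f=1+t\Big(G_f-\sum_jK_{fj}Y_j\Big),
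\label{ahat}
\end{equation}
which is continuous across thresholds. Differentiating and using Eq.~(\ref{hat}), we see that $\hat a_f$ obeys the same equation as $a_f$, with $\hat a_f(0)=1$ and source $\hat S_f=\sum_aC_{fa}g_a^2\hat M_a$. Equation~(\ref{gauge}) gives
\begin{equation}
\hat M_a(t)-M_a(t)=g_a^2(t)\int_0^t\big[n_a(t')-n_a(t)\big]\,dt'\ \ge0,
\label{Mhat}
\end{equation}
so that $\hat S_f\ge S_f\ge0$.

This does not by itself order the individual $a_f$, since each one drives its neighbors down. It does order the combination that enters $B$. Let $p_f(t)$ solve
\begin{equation}
-\dot p_f=Y_f\Big(h_f-\sum_jp_jK_{jf}\Big),\qquad p_f(T)=0.
\end{equation}
The three brackets are
\begin{equation}
3-6p_t-p_b,\qquad 3-p_t-6p_b-3p_\tau,\qquad 1-p_b-4p_\tau .
\end{equation}
Consider the box $0\le p_t,p_b\le\frac12$, $0\le p_\tau\le\frac14$. On its lower faces the corresponding brackets are at least $\frac52$, $\frac74$ and $\frac12$. On its upper faces they are non-positive. So $p$ stays in the box as $t$ decreases from $T$, and $p_f\ge0$ whatever the size of the Yukawa couplings. Since $\frac{d}{dt}\sum_fp_fa_f=\sum_f(p_fS_f-h_fY_fa_f)$, we have
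\begin{equation}
\int_0^T\sum_fh_fY_fa_f\,dt=\sum_f\Big[p_f(0)\,a_f(0)+\int_0^Tp_fS_f\,dt\Big].
\end{equation}
The same identity, with the same $p_f$, holds for $\hat a_f$ and $\hat S_f$. Comparing the two and using Eq.~(\ref{hat}) gives
\begin{equation}
\int_0^T\sum_fh_fY_fa_f\,dt\le\max(1,\delta)\,T\sum_fh_fY_f(T).
\label{yuk}
\end{equation}

It remains to bound the gauge term. Since $n_a\ge0$, we have $g_a\ge\bar g_a$ on $[0,T]$. Therefore
\begin{equation}
\int_0^Tg_a^2M_a\,dt\ge\frac1{g_a^2(0)}\int_0^T\bar g_a^4\,dt
=\frac{\bar g_a^2(0)}{g_a^2(0)}\,Tg_a^2(T).
\end{equation}
Inserting this and Eq.~(\ref{yuk}) in the integral of Eq.~(\ref{Bdot}) proves Eq.~(\ref{main}).

Suppose now that there are no intermediate thresholds, so that vector-like matter is either absent or has mass $Q$. Then $\hat M_a=M_a$ by Eq.~(\ref{Mhat}), and $r$ may be replaced by 1. For dilaton-type soft terms we also have $\hat a_f=a_f$, and the bound is attained. With $u_f=h_fTY_f(T)$, the Higgs parameters at $Q$ are
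\begin{align}
B&=B_0+u_t+u_b+u_\tau-TG_H,\label{Bex}\\
m_{H_u}^2&=s-u_t(1+a_t),\label{mu}\\
m_{H_d}^2&=s-u_b(1+a_b)-u_\tau(1+a_\tau),\label{md}
\end{align}
where $a_f$ is given by Eq.~(\ref{ahat}) and, because $M_1,M_2\le1$,
\begin{equation}
s=\tfrac13+\tfrac12T(G_H+S_H)\le\tfrac13+TG_H .
\label{s}
\end{equation}

This is the exact solution familiar from~\cite{CJO,KN}. To check the masses, let $\Sigma_f$ be the sum of the three squared soft masses at the vertex $y_f$, and put $X_f=\Sigma_f+a_f^2$ and $P_i=\sum_aC_{ia}g_a^2M_a^2$. The RGEs are
\begin{equation}
\dot\Sigma_f=2P_f-\sum_jK_{fj}Y_jX_j,\quad
\dot m_{H_u}^2=P_H-3Y_tX_t,\quad
\dot m_{H_d}^2=P_H-3Y_bX_b-Y_\tau X_\tau .
\end{equation}
Without thresholds, $2P_i=d^2(t^2G_i)/dt^2$. The choice $\Sigma_f=d(ta_f)/dt$ gives $Y_fX_f=d^2(t^2Y_f)/dt^2$, and so solves the first equation with $\Sigma_f(0)=1$. Integrating the other two gives Eqs.~(\ref{mu}) and~(\ref{md}).

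\section{The B Constraint at Low Energy}

We take $\tan\beta\ge1$ and drop $M_Z^2$, whose effect is of relative order $10^{-3}$ or less. The conditions for REWSB are then
\begin{equation}
m_{H_u}^2+|\mu|^2=|B\mu|\cot\beta,\qquad m_{H_d}^2+|\mu|^2=|B\mu|\tan\beta .
\label{min}
\end{equation}
For real parameters they come with $B\mu>0$. Our formulas involve only couplings at $Q$, for which we adopt the following inputs.

\begin{enumerate}

\item The Standard Model couplings are taken from~\cite{HZ}. At 173.1~GeV and $10^5$~GeV, respectively, they are $g_3=1.1618,\ 0.8711$; $g_2=0.6477,\ 0.6164$; $g'=0.3585,\ 0.3722$; $y_t^{SM}=0.931,\ 0.712$; and $y_b^{SM}=0.01553,\ 0.01097$. Also $y_\tau^{SM}\le0.0103$. We interpolate $g_a^{-2}$ linearly in $\ln Q$, and $\ln y^{SM}$ linearly in $\ln g_3$.

\item We take $Q\ge3$~TeV. Allowing about 2\% above the central value of $y_t^2$, we obtain the bounds in the upper part of Table~\ref{windows}. In all three windows we also use
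\begin{equation}
y_t^2\ge0.48,\quad G_t\ge5.38,\quad G_b\ge5.29,\quad G_\tau\ge1.55,\quad g_2^2+g'^2\le0.536 .
\end{equation}
Above 100~TeV we need only $y_t^2\sin^2\beta\le0.52$ and $G_H\ge0.9$.

\item Tree-level matching gives $3y_b^2+y_\tau^2\le6.1\times10^{-4}\sec^2\beta$, which is below 2.2 for $\tan\beta\le60$. We use this for $\mu>0$, where the gluino threshold correction lowers $y_b$.

\item When the sign of $\mu$ is left free, we assume only
\begin{equation}
3y_b^2+y_\tau^2\le\min\big(2.2,\ 2\times10^{-3}\sec^2\beta\big),\qquad y_\tau^2\le0.46 .
\label{cap}
\end{equation}
This lets threshold corrections enhance these couplings by a factor of up to 1.8, until $y_b\simeq0.8$.

\end{enumerate}

\begin{table}[ht]
\caption{Inputs (upper part) and derived constants (lower part) in three windows of $Q$. Here $\bar T$ bounds $T$ for $M_{High}\le M_{GUT}$. Derived constants are defined in the text and rounded in the safe direction.}
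\label{windows}
\begin{ruledtabular}
\begin{tabular}{lccc}
$Q$ (TeV)&3--10&10--30&30--100\\ \hline
$\bar T$&0.374&0.359&0.345\\
$\bar Y\ge y_t^2\sin^2\beta$&0.67&0.61&0.56\\
$\bar G_t\ge G_t$&6.73&6.19&5.78\\
range $[G_H^-,G_H^+]$ of $G_H$&[1.31, 1.34]&[1.29, 1.32]&[1.27, 1.30]\\ \hline
$z$&2.60&2.35&2.15\\
$\bar u$&0.863&0.776&0.705\\
$\bar s$&0.835&0.808&0.782\\
$L$&2.83&2.54&2.33\\
$R$&2.004&1.931&1.873\\
$b_*$&0.781&0.841&0.887\\
$F(z)$&2.015&1.964&1.897
\end{tabular}
\end{ruledtabular}
\end{table}

We begin with $\mu>0$, which requires $B(Q)>0$. For all $Q\ge3$~TeV and $0\le r\le1$, the inputs give $3y_t^2\sin^2\beta-rG_H\le2.01-1.31r$. All three models have $\delta\le1$, so by Eq.~(\ref{main}) a solution must satisfy
\begin{equation}
6.1\times10^{-4}\sec^2\beta+2.01\cot^2\beta>\frac bT-2.01+1.31\,r .
\label{nec}
\end{equation}
For $M_{High}\le10^{12}$~GeV, $M_{GUT}$ and $10^{18}$~GeV we have $T\le0.249$, $0.374$ and $0.424$. The right side is thus at least 0.71. The left side is convex in $\tan^2\beta$ and is below 0.51 at $\tan\beta=2$. To exclude an interval that starts at $\tan\beta=2$, it is therefore enough to check its upper end. This gives Table~\ref{pos}.

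\begin{table}[ht]
\caption{For $\mu>0$ there is no solution with $\tan\beta$ between 2 and the value shown. An entry of 60 means that the whole range considered is excluded. The entries hold for all $Q\ge3$~TeV, all scalar masses and all $x$.}
\label{pos}
\begin{ruledtabular}
\begin{tabular}{llccc}
$M_{High}$ (GeV)&Vector-like matter&Heterotic&Type IIB&M-theory\\ \hline
$\le10^{12}$&arbitrary&60&60&60\\ \hline
$\le2\times10^{16}$&none, or at $Q$&60&60&60\\
&$r\ge1/2$&53&60&60\\
&arbitrary&41&50&60\\ \hline
$\le10^{18}$&none, or at $Q$&57&60&60\\
&$r\ge1/2$&47&54&60\\
&arbitrary&34&43&52
\end{tabular}
\end{ruledtabular}
\end{table}

Neither remedy proposed in~\cite{MMN} works, alone or together with the other, outside a corner of very large $\tan\beta$. That paper also scanned deformed models with $\delta=3/2$ and $\delta=2$. For these, with MSSM running from $M_{GUT}$ and $b\ge2/\sqrt3$, Eq.~(\ref{main}) excludes only $2\le\tan\beta\le38$ and $4\le\tan\beta\le17$, respectively. Some weakening with $\delta$ is expected, since solutions near $\tan\beta=40$ exist for $\delta\simeq3/2$ and $b\simeq1$~\cite{ACI}.

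We now leave the sign of $\mu$ free. For the rest of this section we take dilaton-type soft terms without intermediate thresholds, with $M_{High}\le M_{GUT}$ and $3\le Q/{\rm TeV}\le100$. We allow any $B_0$ with $|B_0|\ge2/\sqrt3$, of any sign or phase. This covers the heterotic model with both signs of $B_0$, the Type IIB model, and M-theory at $x=0$. We claim the following.

\begin{quote}
\emph{If $m_{H_u}^2(Q)\le0$, or if $M_{High}\ge10^6Q$, every solution of Eq.~(\ref{min}) has $\tan\beta<z$, where $z=2.60$, $2.35$ and $2.15$ in the three windows of Table~\ref{windows}.}
\end{quote}

Suppose on the contrary that $\tan\beta\ge z$. Then $Y_t\le0.77$, and Eq.~(\ref{cap}) gives $Y_b\le0.74$ and
\begin{equation}
6Y_t+Y_b\le5.36<G_t,\quad Y_t+6Y_b+Y_\tau\le5.17<G_b,\quad 3Y_b+4Y_\tau-G_\tau\le2.03 .
\end{equation}
Equation~(\ref{ahat}) then implies
\begin{equation}
a_t\ge1,\qquad a_b\ge1,\qquad a_\tau\ge0 .
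\label{apos}
\end{equation}
Moreover $u_t(1+a_t)\ge3TY_t[2+T(4.64-6Y_t)]$, which increases with $Y_t$ on $[0.48,0.77]$. Setting $Y_t=0.48$ gives
\begin{equation}
m_{H_u}^2\le\tfrac13-1.54\,T-2.53\,T^2 .
\label{neg}
\end{equation}
This is negative for $T\ge0.174$, and in particular for $M_{High}\ge10^6Q$. So $m_{H_u}^2\le0$ under either hypothesis. We will derive incompatible upper and lower bounds on $|B|\tan\beta$.

For the upper bound, define
\begin{equation}
\bar u=3\bar T\bar Y(1+z^{-2}),\quad \bar s=\tfrac13+\bar TG_H^+,\quad
L=\frac{\bar u\,(2+\bar T\bar G_t-2\bar u)}{1-z^{-2}},\quad R=\frac{L}{\sqrt{L-\bar s}} .
\end{equation}
We have $u_t\le\bar u$, and $m_{H_d}^2\le s\le\bar s$ by Eq.~(\ref{apos}). The function $u(2+\bar T\bar G_t-2u)$ increases for $u\le\bar u$. Subtracting the two conditions~(\ref{min}) therefore gives
\begin{equation}
m_{H_d}^2+|\mu|^2=\frac{m_{H_d}^2-m_{H_u}^2}{1-\cot^2\beta}\le\frac{u_t(1+a_t)}{1-z^{-2}}\le L .
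\end{equation}
We show that this implies
\begin{equation}
|B|\tan\beta=\frac{m_{H_d}^2+|\mu|^2}{|\mu|}\le R .
\label{upper}
\end{equation}
If $|\mu|^2\ge L-\bar s$, this is immediate. If $m_{H_d}^2\le0$, the fraction is at most $\sqrt L<R$. In the remaining case, multiplying the two conditions~(\ref{min}) gives
\begin{equation}
|\mu|^2\big(|\mu|^2+m_{H_u}^2+m_{H_d}^2-|B|^2\big)=-m_{H_u}^2m_{H_d}^2\ge0 .
\end{equation}
Since $3Y_t>G_H$, the shift of $B$ in Eq.~(\ref{Bex}) is positive, and so
\begin{equation}
|B|\ge\tfrac2{\sqrt3}+TG_H-u_t-u_b-u_\tau .
\label{Blow}
\end{equation}
We now use $|B|^2\ge2|B|-1$ together with Eqs.~(\ref{mu})--(\ref{s}). The terms $TG_H$ cancel, leaving
\begin{equation}
|\mu|^2\ge\frac4{\sqrt3}-\frac53+\sum_fu_f(a_f-1)\ge0.642-u_\tau>0.469 .
\end{equation}
Thus $|\mu|>0.68>\bar s/\sqrt{L-\bar s}$. The convex function $|\mu|+\bar s/|\mu|$ equals $R$ both at $|\mu|=\bar s/\sqrt{L-\bar s}$ and at $|\mu|=\sqrt{L-\bar s}$. It is at most $R$ between these points, which completes the proof of Eq.~(\ref{upper}).

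For the lower bound, let $b_*=2/\sqrt3-\bar u+\bar TG_H^-$. Equations~(\ref{cap}) and~(\ref{Blow}) give
\begin{equation}
|B|\tan\beta\ge F(\tan\beta),\qquad F(w)=w\big[b_*-7.5\times10^{-4}(1+w^2)\big].
\end{equation}
The function $F$ is concave, $F(30)>3$, and $F(z)>R$ by Table~\ref{windows}. This contradicts Eq.~(\ref{upper}) for $z\le\tan\beta\le30$. For $\tan\beta\ge30$ we have $3Y_t-G_H\le0.703$, so that
\begin{equation}
|B|\ge\tfrac2{\sqrt3}-0.374\,(0.703+2.2)>0.068 .
\label{corner}
\end{equation}
Then $|B|\tan\beta>2.04>R$, which is again a contradiction. The claim is proved.

Such values of $\tan\beta$ are too small for the Higgs mass. With $V\supset\lambda|H|^4$, the matching condition including the leading threshold correction for comparable stop masses is~\cite{BGSS}
\begin{equation}
\lambda(Q)=\frac{g_2^2+g'^2}{8}\cos^22\beta+\frac{3(y_t^{SM})^4}{16\pi^2}\Big(\tilde X-\frac{\tilde X^2}{12}\Big),
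\end{equation}
where $\tilde X=|A_t-\mu^*\cot\beta|^2/Q^2$. The last bracket never exceeds 3. Whatever the stop mixing, our bounds on $\tan\beta$ therefore require
\begin{equation}
\lambda-\frac{9(y_t^{SM})^4}{16\pi^2}<0.037,\quad0.033,\quad0.028
\label{pred}
\end{equation}
in the three windows.

The measured masses give $\lambda(10^5~{\rm GeV})=0.0499\pm0.0024$~\cite{HZ}. The Standard Model one-loop RGE gives $d\lambda/d\ln Q=-0.0073$ at that scale, and the slope is steeper below it. The subtracted term changes by less than 0.005 per unit of $\ln Q$. The left side of Eq.~(\ref{pred}) is thus smallest at the top of each window, where it is at least
\begin{equation}
0.045,\quad0.040,\quad0.034 .
\end{equation}
Each gap is more than twice the quoted uncertainty, even though we allowed maximal mixing and took the worst end of each window on both sides. At this order, \emph{stop masses from 3 to 100~TeV are excluded for $10^{11}~{\rm GeV}\le M_{High}\le M_{GUT}$, for either sign of $\mu$.}

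The shortfall at a given point is larger than these uniform bounds suggest. Take the heterotic model with $B_0<0$, $Q=100$~TeV and $M_{High}=M_{GUT}$. Equations~(\ref{Bex})--(\ref{md}) and~(\ref{min}) are solved by $\tan\beta\simeq1.9$ and $\mu\simeq-1.2\,m_{1/2}$. The tree-level quartic coupling is then 0.021, less than half of the measured value.

Lastly, we show that the lower limit on $M_{High}$ cannot be removed.

\begin{quote}
\emph{For each $Q$ in the three windows and each $\tan\beta$ between 3 and 20, there is an $M_{High}<10^6Q$ at which Eq.~(\ref{min}) has a solution. This solution has $m_{H_u}^2>0$ and $0<|\mu|<|B|\cot\beta$.}
\end{quote}

To see this, hold the couplings at $Q$ fixed and vary $T$. By Eq.~(\ref{neg}), $m_{H_u}^2$ has a first zero at some $T_1<0.174$. For $0<T\le T_1$ we have $3Y_b+Y_\tau\le0.802$ and $1+a_{b,\tau}\le3.18$. Hence
\begin{equation}
m_{H_d}^2-m_{H_u}^2\ge T\,(2.88-3.18\times0.802)>0 .
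\end{equation}
Define
\begin{equation}
N(T)=\frac{m_{H_d}^2-m_{H_u}^2\tan^2\beta}{\tan^2\beta-1},\qquad
\Phi(T)=|B|\sqrt N\tan\beta-\frac{m_{H_d}^2-m_{H_u}^2}{1-\cot^2\beta}.
\end{equation}
Equation~(\ref{min}) is equivalent to $|\mu|^2=N$ and $\Phi=0$. Since $N(0)=-1/3$ and $N(T_1)>0$, the function $N$ has a last zero $T_0$ in $(0,T_1)$, and $\Phi(T_0)<0$. At $T_1$, the inequality $\Phi>0$ is equivalent to $|B|^2>m_{H_d}^2/(1-\cot^2\beta)$. The right side is at most $\frac98(\frac13+0.174\times1.34)<0.64$. Equation~(\ref{Blow}) gives
\begin{equation}
|B|\ge\tfrac2{\sqrt3}-0.174\,(2.24+0.802-1.27)>0.84,
\end{equation}
so the left side exceeds 0.70. Therefore $\Phi$ vanishes somewhere in $(T_0,T_1)$. There $m_{H_u}^2>0$, and the first condition in Eq.~(\ref{min}) gives $|\mu|<|B|\cot\beta$, as claimed.

For $B_0<0$ this branch has $\mu<0$, so it lies outside the scan of~\cite{MMN} in both the sign of $\mu$ and the input scale. It includes the value $\tan\beta\simeq4$ that tree-level matching of $\lambda$ requires at $Q=100$~TeV.

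\section{Conclusion}

The low-energy $B$-parameter obeys the bound~(\ref{main}) for any gauge-coupled vector-like matter and any input scale. For $\mu>0$, this extends the numerical result of~\cite{MMN} to arbitrarily heavy spectra and rules out the two remedies proposed there, up to the values of $\tan\beta$ in Table~\ref{pos}. For dilaton-type soft terms without intermediate thresholds, the $B$ constraint and the Higgs mass exclude stop masses from 3 to 100~TeV for either sign of $\mu$, provided that $10^{11}~{\rm GeV}\le M_{High}\le M_{GUT}$. In that mass range, larger $\tan\beta$ requires $M_{High}<10^6Q$ and a light Higgsino, and such solutions exist.

These results have limits. We have not bounded two-loop running or loop corrections to the potential. They matter most near the ends of the intervals in Table~\ref{pos}, and in the corner $y_b\simeq y_t$, $Q\simeq3$~TeV, where Eq.~(\ref{corner}) leaves a margin of only $0.07\,m_{1/2}$. For intermediate thresholds, and for M-theory with $x>0$, we have treated only $\mu>0$. Vector-like fields with large Yukawa couplings are not covered. The light-Higgsino branch needs a string scale of the kind that large-volume compactifications allow, and its relic density and precise Higgs mass remain to be computed.

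\end{document}
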